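\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof}.\hspace{2mm}}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Major subsets for admissible ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine the admissible ordinals $\alpha$ for which every non-$\alpha$-recursive $\alpha$-r.e.\ set has a major subset, and those for which some $\alpha$-r.e.\ set has one. For the least nonprojectible ordinal above $\omega_1^L$ there are no major subsets at all.
\end{abstract}

\section{Introduction}\label{sect:intro}

A. H. Lachlan \cite{Lachlan} shows that every nonrecursive r.e.\ set has a major subset, and uses major subsets in his decision procedure \cite{Lachlan2} for the $\forall\exists$-theory of the lattice of r.e.\ sets modulo finite sets. For admissible ordinals $\alpha$ the lattice of $\alpha$-r.e.\ sets varies with $\alpha$. M. Lerman \cite{LermanMax} characterizes the $\alpha$ for which maximal sets exist, and C. T. Chong and Lerman \cite{ChongLerman} study hyperhypersimple sets. Partial results on major subsets are due to A. Leggett and R. A. Shore \cite{LeggettShore} and to Chong \cite{Chong}.

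In this paper we solve the existence problem for major subsets for all admissible ordinals. The problem has two forms. For which $\alpha$ does Lachlan's theorem hold? For which $\alpha$ is there any major subset?

Let $\alpha>\omega$ be admissible. The classes $\Sigma_n$ and $\Pi_n$ refer to definability over $L_\alpha$ with parameters, and `r.e.' and `recursive' mean $\Sigma_1$ and $\Delta_1$. A set $X$ is \emph{$\alpha$-finite} if $X\in L_\alpha$, and then $|X|$ is its cardinality in $L_\alpha$. It is \emph{$\alpha^*$-finite} if moreover $|X|$ is less than the $\Sigma_1$-projectum $\alpha^*$. These sets take the place of the finite sets in the lattice, cf.\,\cite{LermanCong}.

\begin{definition}\label{df:major}{\rm
Let $B\subset A\subset\alpha$ be r.e. Then $B$ is a \emph{major subset} of $A$ if $A\setminus B$ is not $\alpha^*$-finite, while $\alpha\setminus(B\cup W)$ is $\alpha^*$-finite for every r.e.\ set $W$ with $A\cup W=\alpha$.}
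\end{definition}

The second condition says that $P\setminus B$ is $\alpha^*$-finite for every $\Pi_1$-set $P\subset A$.

Throughout, $\rho$ denotes the $\Sigma_2$-projectum and $\lambda$ the $\Sigma_2$-cofinality of $\alpha$. An ordinal $\sigma<\alpha$ is \emph{stable} if $L_\sigma\prec_{\Sigma_1}L_\alpha$. A function $g:\lambda\to\gamma$ \emph{tends to} $\gamma$ if for each $\xi<\gamma$ we have $g(j)\geq\xi$ for all sufficiently large $j<\lambda$.

\begin{definition}\label{df:barren}{\rm
$\alpha$ is \emph{barren} if the following hold.
\begin{description}
\item[(b1)] $\alpha^*=\alpha$, $\rho$ is the greatest cardinal of $L_\alpha$, and $\lambda<\rho$.
\item[(b2)] No $\Sigma_2$-function $g:\lambda\to\rho$ tends to $\rho$.
\item[(b3)] There is a $\beta<\alpha$ such that for every stable $\sigma$ the singleton $\{\sigma\}$ is $\Pi_1$ with parameters in $L_\beta$.
\end{description}}
\end{definition}

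\begin{theorem}\label{th:main}
Let $\alpha>\omega$ be admissible.
\begin{enumerate}
\item\label{th:all}
Every nonrecursive r.e.\ subset of $\alpha$ has a major subset iff $\rho\leq\lambda$.
\item\label{th:none}
No r.e.\ subset of $\alpha$ has a major subset iff $\alpha$ is barren.
\item\label{th:example}
The least nonprojectible ordinal above $\omega_1^L$ is barren, and there are countable barren ordinals. Condition {\bf (b3)} does not follow from {\bf (b1)} and {\bf (b2)}.
\end{enumerate}
\end{theorem}

Thus the admissible ordinals fall into three nonempty classes. Lachlan's theorem holds for $\omega_1^{CK}$ and for every $\Sigma_2$-admissible ordinal. For $\aleph_\omega^L$ some nonrecursive r.e.\ sets have major subsets and some do not. For barren ordinals none has.

To our knowledge neither classification has been given before, and no admissible ordinal without major subsets was known. We did not have \cite{LeggettShore,Chong} at hand for a detailed comparison, and we claim no priority for the cases of Theorem \ref{th:main} treated there, in particular for regular cardinals of $L$ and for $\aleph_\omega^L$. Our proofs do not depend on these two papers.

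The proofs run as follows. As in Lachlan's construction, $A\setminus B$ should consist of elements which enter $A$ so late that they have already entered many of the sets $W$ with $A\cup W=\alpha$. We divide the indices of these sets into $\lambda$ blocks, following Shore \cite{Shore}, and keep one such element for each block. When $\rho\leq\lambda$ this succeeds for any nonrecursive $A$. Otherwise we have to choose $A$ ourselves, and a failure of {\bf (b3)} supplies the required elements in the hardest case.

The negative results use the inequality $\lambda<\rho$. It makes $\Sigma_2$-subsets of $\lambda$ $\alpha$-finite, so that a recursive procedure may consult them as parameters. Parameters are used in a similar way to refute the existence of maximal sets in \cite{LermanSimpson}. If $\alpha$ is barren, then each large ordinal lies in the $\Sigma_1$-Skolem hull of $\rho+1$ and the last stable ordinal below it, and so receives a $\Pi_1$-definition with an index below $\rho$. It follows that every unbounded $\Sigma_2$-set contains an unbounded $\Pi_1$-set, which excludes major subsets.

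\medskip
Section \ref{sect:prelim} collects the facts on projecta and Skolem hulls that we need. Major subsets are constructed in section \ref{sect:existence}. Section \ref{sect:barren} treats barren ordinals and finishes Theorems \ref{th:main}.\ref{th:none} and \ref{th:main}.\ref{th:example}. In section \ref{sect:counter} we construct a nonrecursive r.e.\ set without major subsets whenever $\lambda<\rho$, which finishes Theorem \ref{th:main}.\ref{th:all}.

\section{Projecta and Skolem hulls}\label{sect:prelim}

The $\Sigma_n$-projectum of $\alpha$ is the least $\gamma$ such that a $\Sigma_n$-function maps a subset of $\gamma$ onto $\alpha$. The ordinal $\lambda$ is the least domain of a $\Sigma_2$-function cofinal in $\alpha$. A \emph{cardinal} is a cardinal of $L_\alpha$ unless stated otherwise. The following facts are standard, cf.\,\cite{Jensen,Barwise,Sacks,ChongFriedman}.

\begin{description}
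\item[(F1)] $\Sigma_1$ and $\Pi_1$ are closed under bounded quantifiers. Each $\Sigma_2$-relation is uniformized by a $\Sigma_2$-function. For each $\Sigma_2$-function $g$ on $\lambda$ there is a recursive $g'$ such that, for each $j$, $g'(j,t)=g(j)$ for all sufficiently large $t<\alpha$.

\item[(F2)] Let $n\in\{1,2\}$ and let $\gamma$ be the $\Sigma_n$-projectum. Then $\gamma$ is $\alpha$ or an infinite cardinal, and there is a $\Sigma_n$-injection of $\alpha$ into $\gamma$. If $X$ is $\alpha$-finite and $|X|<\gamma$, then all $\Sigma_n$- and $\Pi_n$-subsets of $X$ are $\alpha$-finite.

\item[(F3)] $\rho,\lambda\leq\alpha^*$, and $\lambda$ is $\alpha$ or an infinite regular cardinal. A $\Sigma_2$-function whose domain is an $\alpha$-finite set $X$ with $|X|<\lambda$ is $\alpha$-finite.

\item[(F4)] An ordinal $\gamma>\omega$ is nonprojectible, i.e., admissible with $\gamma^*=\gamma$, iff it is a limit of ordinals $\sigma$ with $L_\sigma\prec_{\Sigma_1}L_\gamma$. The stable ordinals form a closed $\Pi_1$-subset of $\alpha$, definable without parameters.
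\end{description}

Fix a nondecreasing cofinal $\Sigma_2$-function $c:\lambda\to\alpha$. Also fix a recursive injective coding $\la\cdots\ra$ of finite sequences from $L_\alpha$ by ordinals, with recursive range, such that a code is at least as large as each of its ordinal entries.

The next proposition is the usual Skolem hull argument, cf.\,\cite{SacksSimpson}.

\begin{proposition}\label{prp:hull}
Suppose that $\kappa$ is the greatest cardinal. There is a partial recursive function $F$ such that for $\sigma,z<\alpha$, if no stable ordinal lies in the interval $(\sigma,z]$, then $z=F(\eta,\sigma)$ for some $\eta<\kappa$. If $\lambda<\alpha$, then $\rho\leq\kappa$.
\end{proposition}
\begin{proof}
Let $H$ be the $\Sigma_1$-Skolem hull of $\kappa\cup\{\kappa,\sigma\}$ in $L_\alpha$. Code formulas and finite sequences from $\kappa$ by ordinals below $\kappa$. The $\Sigma_1$-Skolem function then yields an $F$, independent of $\sigma$, such that $H$ is the set of the values $F(\eta,\sigma)$ for $\eta<\kappa$. Each nonempty $a\in H$ is the range of a function on $\kappa$, and such a function exists in $H$. Hence $H$ is transitive. By condensation $H=L_\gamma$, where $\gamma>\sigma$ is stable or $\gamma=\alpha$. So $z<\gamma$.

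If $\lambda<\alpha$, then $\lambda\leq\kappa$, and the range of the partial $\Sigma_2$-function $(j,\eta)\mapsto F(\eta,c(j))$ on $\lambda\times\kappa$ includes $\alpha$.
\end{proof}

\begin{definition}{\rm
A \emph{block system} is a $\Sigma_2$-function $j\mapsto X_j$ on $\lambda$ whose values are $\alpha$-finite subsets of $\alpha$, such that each $e<\alpha$ is in $X_j$ for all sufficiently large $j$.}
\end{definition}

For example $X_j=c(j)$ is a block system.

\begin{proposition}\label{prp:blocks}
\begin{enumerate}
\item\label{prp:blocks1}
If some $\Sigma_2$-function $g:\lambda\to\rho$ tends to $\rho$, then there is a block system with $|X_j|<\rho$ for all $j$.
\item\label{prp:blocks2}
If $\rho<\alpha^*$, then there is a block system with $|X_j|\leq\rho$ for all $j$.
\item\label{prp:blocks3}
If $\rho\leq\lambda$, then some $\Sigma_2$-function $g:\lambda\to\rho$ tends to $\rho$.
\end{enumerate}
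\end{proposition}
\begin{proof}
Let $\iota:\alpha\to\rho$ be a $\Sigma_2$-injection, say $\iota(e)=\eta\Leftrightarrow\exists w\,\psi(e,\eta,w)$, where $\psi$ is $\Pi_1$ and $w$ ranges over ordinals.

\ref{prp:blocks}.\ref{prp:blocks1} and \ref{prp:blocks}.\ref{prp:blocks2}.
In the second case let $g$ be constantly $\rho$. Then $g(j)<\alpha^*$ in both cases. Put
\[
X_j=\{e<c(j):\exists\eta<g(j)\,\exists w<c(j)\,\psi(e,\eta,w)\}.
\]
Each $e$ is in $X_j$ for all large $j$. The set $D=\iota[X_j]$ is a $\Pi_1$-subset of $g(j)$, and hence $\alpha$-finite. For $\eta\in D$, $\iota^{-1}(\eta)$ is the unique $e<c(j)$ satisfying the $\Sigma_1$-condition $\forall e',w<c(j)\,(e'\neq e\to\lnot\psi(e',\eta,w))$. So $X_j$ is $\alpha$-finite with $|X_j|\leq|g(j)|$. Finally $X=X_j$ is the conjunction of a $\Pi_1$- and a $\Sigma_1$-condition on $X,c(j),g(j)$. Thus $j\mapsto X_j$ is $\Sigma_2$.

\ref{prp:blocks}.\ref{prp:blocks3}.
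Let $g$ be the restriction of $\iota$ to $\lambda$, and $\xi<\rho$. The set $g[\lambda]\cap\xi$ is $\alpha$-finite by {\bf (F2)}, and its cardinality is less than $\lambda$. By {\bf (F3)} the same holds for $g^{-1}[\xi]$, which is therefore bounded in $\lambda$.
\end{proof}

Let $(\varphi_e)_{e<\alpha}$ be a recursive list, defined without parameters, of all $\Sigma_1$-formulas in one free variable with parameters in $L_\alpha$. Put
\[
W_e=\{x<\alpha:L_\alpha\models\varphi_e(x)\},\qquad
W_{e,t}=\{x<t:L_t\models\varphi_e(x)\},
\]
where $W_{e,t}=\emptyset$ if the parameters are not in $L_t$. Call $e$ \emph{total} if $W_e=\alpha$. Let
\[
m_e(t)=\min(\alpha\setminus W_{e,t}),\qquad m_e=\min(\alpha\setminus W_e),
\]
with $m_e=\alpha$ for total $e$. The function $m_e(t)$ is recursive and nondecreasing in $t$, and $m_e(t)\leq t$. By admissibility, for $x<\alpha$ we have $x\leq m_e$ iff $x\leq m_e(t)$ for some $t$.

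For each recursive $g:\alpha\to\alpha$, the formula $\exists y(y=g(x))$ gives a total $e$ such that
\begin{equation}\label{eq:slow}
x\in W_{e,t}\ \Rightarrow\ g(x)<t .
\end{equation}
In particular for each $\gamma<\alpha$ there is a total $e$ with $W_{e,\gamma}=\emptyset$.

\section{Constructions of major subsets}\label{sect:existence}

In this section we prove the following two lemmas.

\begin{lemma}\label{lem:all}
If $\rho\leq\lambda$, then every nonrecursive r.e.\ set has a major subset.
\end{lemma}

\begin{lemma}\label{lem:some}
If $\alpha$ is not barren, then some r.e.\ set has a major subset.
\end{lemma}

\subsection{Markers}\label{subsec:markers}

Suppose that a set $A$ is enumerated recursively in $\alpha$ stages, and let $s(x)$ be the stage at which $x\in A$ is enumerated.

\begin{definition}{\rm
An element $x\in A$ is \emph{$e$-late} if $x<m_e(s(x))$. It is \emph{$X$-good} if it is $e$-late for every $e\in X$ with $x<m_e$.}
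\end{definition}

Let $(X_j)$ be a block system and $X(j,t)$ a recursive approximation to it as in {\bf (F1)}. We use markers $j<\lambda$ which obey the following conventions. Marker $j$ starts at stage $j$ and holds at most one element at a time. It can take an element $x\in A$ only at the stage $s(x)$. It begins a limit stage holding $x$ iff it has held $x$ throughout a final segment of the earlier stages. Each stage $t$ has two steps.

\begin{description}
\item[Step 1.] If the marker holds $y$, and for some $e\in X(j,t)$ we have $y<m_e(t)$ although $y$ is not $e$-late, then it releases $y$.
\item[Step 2.] The marker may take a new element, according to a recursive rule given in each construction below.
\end{description}

A marker \emph{settles} if it holds one and the same element from some stage on. Once $X(j,t)$ has reached its final value $X_j$, Step 1 never releases an $X_j$-good element.

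\begin{proposition}\label{prp:markers}
Suppose that every marker $j$ settles, on an element $x_j$. Then $B=A\setminus\{x_j:j<\lambda\}$ is a major subset of $A$.
\end{proposition}
\begin{proof}
We have $x=x_j$ iff $x\in A$ and marker $j$ holds $x$ at the end of every stage $t\geq s(x)$. So $j\mapsto x_j$ is $\Sigma_2$. Also $x\in B$ iff $x\in A$ and for each marker $j\leq s(x)$ there is a stage $t\geq s(x)$ at the end of which it does not hold $x$. So $B$ is r.e.

By Step 1, $x_j$ is $X_j$-good. Hence for each total $e$, $x_j$ is $e$-late for all large $j$. Taking $e$ with $W_{e,\gamma}=\emptyset$ we see that $s(x_j)>\gamma$ for large $j$. Thus $s$ is unbounded on $A\setminus B$, and $A\setminus B$ is not $\alpha$-finite.

Let $A\cup W_d=\alpha$. Let $g(x)$ be the least $t$ such that $x\in W_{d,t}$ or $x$ enters $A$ at stage $t$, and pick a total $e$ satisfying (\ref{eq:slow}). If $x\in A$ is $e$-late, then $g(x)<s(x)$, and so $x\in W_d$. Therefore the $\Pi_1$-set $\alpha\setminus(B\cup W_d)$ is included in $\{x_j:j<j_0\}$ for some $j_0<\lambda$. The latter set is $\alpha^*$-finite by {\bf (F3)}, and so is the former by {\bf (F2)}.
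\end{proof}

\subsection{The case $\rho\leq\lambda$}

We prove Lemma \ref{lem:all}. Let $A$ be r.e.\ and nonrecursive, and $a:\alpha\to A$ a recursive bijection. Put $s=a^{-1}$. By Proposition \ref{prp:blocks} take a block system with $|X_j|<\rho\leq\lambda$.

For marker $j$ let $E_t(y)=\{e\in X(j,t):y\mbox{ is $e$-late}\}$. The rule for Step 2 at stage $t$ is as follows. If the marker holds nothing, or holds a $y$ with $E_t(y)\subsetneq E_t(a(t))$, then it takes $a(t)$ instead.

By Proposition \ref{prp:markers} it suffices to show that marker $j$ settles. Write $X=X_j$ and $E(y)=\{e\in X:y\mbox{ is $e$-late}\}$, and let `good' mean $X$-good. The set $Y$ of the total $e\in X$ is $\Pi_2$, and hence $\alpha$-finite since $|X|<\rho$. For $e\in X\setminus Y$ the least $t$ with $m_e(t)\notin W_e$ is a $\Sigma_2$-function of $e$. Since $|X|<\lambda$, there is a $\gamma$ such that $m_e=m_e(\gamma)\leq\gamma$ for all $e\in X\setminus Y$.

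Pick $t_0\geq\gamma,j$ such that $m_e(t_0)\geq\gamma$ for all $e\in Y$, and $X(j,t)=X$ for all $t\geq t_0$. Call $x\in A$ \emph{fresh} if $s(x)\geq t_0$. For fresh $x$ we have $E(x)\setminus Y=\{e\in X\setminus Y:x<m_e\}$. This gives the following for fresh $x$ and $y$.
\begin{enumerate}
\item[(i)] $x$ is good iff $Y\subset E(x)$.
\item[(ii)] If $x$ is not good, then $x\geq\gamma$, and hence $E(x)\subsetneq Y$.
\item[(iii)] If $y$ is good and $E(y)\subsetneq E(x)$, then $x$ is good and $x<y$.
\end{enumerate}

Good elements enter $A$ at arbitrarily large stages. To see this let $g(x)$ be the least $t$ such that $x<m_e(t)$ for all $e\in Y$. This is a total recursive function. Since $A$ is not recursive, for each $t_1\geq t_0$ there is an $x\in A$ with $s(x)\geq\max\{t_1,g(x)\}$. This $x$ is good by (i).

Suppose that the marker does not settle. Then from some stage $t_1\geq t_0$ on it holds fresh elements only. Consider a later stage at which a good element enters $A$. By (i) and (ii) the marker holds a good element at the end of this stage. By (iii) each later change replaces a good element by a smaller good element. So there are only finitely many later changes, a contradiction. Lemma \ref{lem:all} follows.

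\subsection{The case $\lambda<\rho$}

The next proposition is where {\bf (b3)} enters.

\begin{proposition}\label{prp:gap}
Let $\alpha^*=\alpha$, let $X\subset\alpha$ be $\alpha$-finite, and let $h:\alpha\to\alpha$ be recursive and nondecreasing with $h(\gamma)\geq\gamma$. Put $Y_\gamma=\{e\in X:\gamma\leq m_e\}$. Assume that there is a cardinal $\nu>\max\{\omega,|X|\}$, or that {\bf (b3)} fails. Then there are arbitrarily large $\gamma<\alpha$ such that
\begin{equation}\label{eq:gap}
Y_\gamma\in L_{\gamma+1}\quad\mbox{and}\quad\forall e\in Y_\gamma\,(h(\gamma)<m_e).
\end{equation}
\end{proposition}
\begin{proof}
Each $Y_\gamma$ is $\Sigma_1$, and hence $\alpha$-finite.

\noindent{\bf Case 1}. There is such a cardinal $\nu$.

By condensation all $\alpha$-finite subsets of $|X|$ are in $L_\nu$. So all $\alpha$-finite subsets of $X$ are in $L_\beta$ for any sufficiently large $\beta<\alpha$. Define an $\alpha$-finite sequence $(\gamma_\xi)_{\xi<\nu}$ with $\gamma_0=\beta$ and $\gamma_\xi>h(\gamma_\zeta)$ for $\zeta<\xi$. The set
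\[
\{(e,\xi)\in X\times\nu:\gamma_\xi\leq m_e\leq h(\gamma_\xi)\}
\]
is the intersection of a $\Sigma_1$- and a $\Pi_1$-subset of $X\times\nu$, and hence $\alpha$-finite. It is a function on a subset of $X$, so it omits a value $\xi<\nu$. Then $\gamma_\xi$ satisfies (\ref{eq:gap}).

\noindent{\bf Case 2}. {\bf (b3)} fails.

Suppose that no $\gamma\geq\beta$ satisfies (\ref{eq:gap}). We may assume that $X$ and the parameters of $h$ are in $L_\beta$. Let $\sigma>\beta$ be stable. Then $Y_\sigma$ is the set of $e\in X$ such that $L_\sigma\models\forall x\exists t\,(x\in W_{e,t})$, where $x,t$ range over ordinals. Hence $Y_\sigma\in L_{\sigma+1}$, and there is an $e\in X$ with $\sigma\leq m_e\leq h(\sigma)$.

Let $\chi(x)$ be a $\Sigma_1$-formula with parameters in $L_\beta$ expressing $h(x)<m_e$. Since $\sigma$ is closed under $h$, $\chi(x)$ holds iff $x<\sigma$. By stability $\sigma$ is the unique $y>\beta$ such that
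\[
\lnot\chi(y)\land\forall x<y\,(L_y\models\chi(x)).
\]
This is a $\Pi_1$-condition with parameters in $L_{\beta+1}$. The stable ordinals $\leq\beta$ are themselves in $L_{\beta+1}$. So {\bf (b3)} holds, a contradiction.
\end{proof}

We prove Lemma \ref{lem:some}. Suppose that $\alpha$ is not barren. By Lemma \ref{lem:all} we may assume $\lambda<\rho$.

\medskip
\noindent{\bf Case 1}. $\alpha^*<\alpha$.

Let $f:\alpha\to\alpha^*$ be a recursive injection and $A=f[\alpha]$. The $\Pi_1$-set $T=\{t:\forall u>t\,(f(u)>f(t))\}$ is unbounded, since for each $\gamma$ it contains the $t\geq\gamma$ which minimizes $f(t)$. So $B=f[\alpha\setminus T]$ is r.e., and $A\setminus B=f[T]$ is not $\alpha$-finite.

Let $P\subset A$ be $\Pi_1$. Every $x<\alpha^*$ is enumerated in $A$ or in $\alpha\setminus P$. By admissibility there is a $t\in T$ with $P\subset f[t]$. Then $P\setminus B\subset f[T\cap t]\subset f(t)$. As a $\Pi_1$-subset of the ordinal $f(t)<\alpha^*$, the set $P\setminus B$ is $\alpha^*$-finite. Thus $B$ is a major subset of $A$.

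\medskip
\noindent{\bf Case 2}. $\alpha^*=\alpha$.

We first choose a block system such that Proposition \ref{prp:gap} applies to every $X_j$. If {\bf (b3)} fails or there is no greatest cardinal, take $X_j=c(j)$. Otherwise let $\kappa$ be the greatest cardinal. Then $\omega\leq\lambda<\rho\leq\kappa$ by Proposition \ref{prp:hull}. If $\rho<\kappa$, use Proposition \ref{prp:blocks}.\ref{prp:blocks2}. If $\rho=\kappa$, then {\bf (b1)} and {\bf (b3)} hold. So {\bf (b2)} fails, and we use Proposition \ref{prp:blocks}.\ref{prp:blocks1}.

This time the markers themselves enumerate $A$. An ordinal $x<t$ is \emph{eligible} for marker $j$ at stage $t$ if it is not yet in $A$, and for some $\gamma$
\[
x=\la j,Y,\gamma\ra\quad\mbox{with}\quad Y=\{e\in X(j,t):x<m_e(t)\}.
\]
In Step 2, a marker which holds nothing takes the least eligible $x$, if there is one, and enumerates it in $A$.

We show that marker $j$ settles. Let $t_0\geq j$ be such that $X(j,t)=X_j$ for $t\geq t_0$. Apply Proposition \ref{prp:gap} to $X_j$ and
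\[
h(\gamma)=\sup\{\la j,Y,\gamma'\ra:Y\in L_{\gamma+1},\ \gamma'\leq\gamma\}
\]
to get a $\gamma\geq t_0$ satisfying (\ref{eq:gap}). Put $x^*=\la j,Y_\gamma,\gamma\ra$. From $\gamma\leq x^*\leq h(\gamma)$ we obtain
\[
Y_\gamma=\{e\in X_j:x^*<m_e\}.
\]
If the marker ever takes $x^*$, then it does so after stage $t_0$, and $x^*$ is $X_j$-good by eligibility. So the marker settles.

Suppose that it never takes $x^*$. By admissibility $x^*$ is eligible at all sufficiently large stages. The set $A\cap x^*$ is $\alpha$-finite, and so is enumerated before some stage. Hence at all sufficiently large stages the marker holds an element after Step 1, for otherwise it would take $x^*$. Again it settles. Lemma \ref{lem:some} now follows from Proposition \ref{prp:markers}.

\section{Barren ordinals}\label{sect:barren}

\begin{lemma}\label{lem:thin}
If $\alpha$ is barren, then every unbounded $\Sigma_2$-set $D\subset\alpha$ has an unbounded $\Pi_1$-subset.
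\end{lemma}
\begin{proof}
By {\bf (F4)} we may take the ordinal $\beta$ in {\bf (b3)} to be stable. Then every $\Sigma_1$-formula in one free variable with parameters in $L_\beta$ is $\varphi_e$ for some $e<\beta$. Let $p:\rho\to\beta$ be an $\alpha$-finite surjection, and let $F$ be as in Proposition \ref{prp:hull} for $\kappa=\rho$.

Say that $(\zeta,\eta)\in\rho\times\rho$ \emph{names} $z$ if, with $e=p(\zeta)$, there is a $\sigma\leq z$ such that
\begin{equation}\label{eq:name}
m_e(\sigma)=\sigma,\qquad\sigma\notin W_e,\qquad F(\eta,\sigma)=z.
\end{equation}
This is a $\Sigma_2$-relation.

Every $z\geq\beta$ has a name. Indeed, let $\sigma$ be the largest stable ordinal $\leq z$. By {\bf (b3)}, $W_e=\alpha\setminus\{\sigma\}$ for some $e<\beta$, and $m_e(\sigma)=\sigma$ by stability. Proposition \ref{prp:hull} provides $\eta$.

For $\zeta,\eta<\rho$ and $e=p(\zeta)$ put
\[
P_{\zeta,\eta}=\{x<\alpha:m_e\leq x\land\forall y\,(F(\eta,m_e(x))=y\to y=x)\}.
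\]
These sets are $\Pi_1$ uniformly in $\zeta,\eta$. If (\ref{eq:name}) holds, then $m_e=\sigma$ and $m_e(x)=\sigma$ for all $x\geq\sigma$. Hence $P_{\zeta,\eta}=\{z\}$ whenever $(\zeta,\eta)$ names $z$.

By uniformization there is a $\Sigma_2$-function $j\mapsto(z_j,\zeta_j,\eta_j)$ on $\lambda$ such that $z_j\in D$, $z_j\geq c(j)$, and $(\zeta_j,\eta_j)$ names $z_j$. By {\bf (b2)} there is a $\xi<\rho$ such that $\max\{\zeta_j,\eta_j\}<\xi$ for unboundedly many $j<\lambda$. The $\Sigma_2$-set
\[
N=\{(\zeta_j,\eta_j):j<\lambda\}\cap(\xi\times\xi)
\]
is $\alpha$-finite by {\bf (F2)}. Therefore
\[
\bigcup\{P_{\zeta,\eta}:(\zeta,\eta)\in N\}=\{z_j:j<\lambda,\ \zeta_j,\eta_j<\xi\}
\]
is $\Pi_1$. It is an unbounded subset of $D$.
\end{proof}

Let $\alpha$ be barren, and let $B\subset A$ be r.e.\ sets such that $A\setminus B$ is not $\alpha^*$-finite. Since $\alpha^*=\alpha$, bounded differences of r.e.\ sets are $\alpha^*$-finite. So $A\setminus B$ is unbounded, and Lemma \ref{lem:thin} gives an unbounded $\Pi_1$-set $P\subset A\setminus B$. Thus $B$ is not a major subset of $A$. Together with Lemma \ref{lem:some} this proves Theorem \ref{th:main}.\ref{th:none}.

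\subsection{Examples}

We prove Theorem \ref{th:main}.\ref{th:example}. Let $\kappa=\omega_1^L$, and write $x<_1y$ for $x<y$ and $L_x\prec_{\Sigma_1}L_y$. Consider two properties of ordinals $\delta>\kappa$.
\begin{description}
\item[(P0)] For each $\gamma<\delta$ there is a $y$ with $\gamma<y<_1\delta$.
\item[(P1)] For each $\gamma<\delta$ there are $x,y$ with $\gamma<x<y<_1\delta$ and $L_x\prec L_y$.
\end{description}
Both hold for $\omega_2^L$. Let $\alpha_0$ and $\alpha_1$ be the least ordinals with {\bf (P0)} and {\bf (P1)}, respectively. By {\bf (F4)} both are nonprojectible, and $\alpha_0$ is the least nonprojectible ordinal above $\kappa$.

\begin{proposition}\label{prp:examples}
Both $\alpha_0$ and $\alpha_1$ satisfy {\bf (b1)} and {\bf (b2)}, with $\lambda=\omega$ and $\rho=\kappa$. The ordinal $\alpha_0$ satisfies {\bf (b3)}, and $\alpha_1$ does not.
\end{proposition}
\begin{proof}
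First let $\alpha=\alpha_0$. The supremum of the first $\omega$ stable ordinals $\sigma_0<\sigma_1<\cdots$ above $\kappa$ has {\bf (P0)}, and hence equals $\alpha$. Now $\sigma_n$ is the unique stable $z>\kappa$ for which there are exactly $n$ ordinals $y$ with $\kappa<y<_1z$. This condition is $\Pi_1$ in $z,n,\kappa$. So $\lambda=\omega$, and {\bf (b3)} holds with $\beta=\kappa+1$.

Next let $\alpha=\alpha_1$. Put $y_0=\kappa$, and let $y_{n+1}$ be the least stable $y$ such that $L_x\prec L_y$ for some $x$ with $y_n<x<y$. The supremum of the $y_n$ has {\bf (P1)}, and hence equals $\alpha$. For $n>0$ we have $z=y_n$ iff $z$ is stable and the same recursion, carried out with $\{y:y<_1z\}\cup\{z\}$ in place of the stable ordinals, yields $z$ at step $n$. So $\lambda=\omega$.

Given $\beta<\alpha_1$, pick $\beta<x<y$ with $y$ stable and $L_x\prec L_y$. Then $x$ is stable. Suppose that a $\Pi_1$-formula with parameters in $L_\beta$ holds of $x$. Then it holds of $x$ in $L_y$, and so of some ordinal $x'<x$ in $L_x$. By stability it holds of $x'$ in $L_\alpha$. Thus {\bf (b3)} fails.

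Finally let $\alpha$ be either ordinal. If $\kappa$ had a successor cardinal $\nu$ in $L_\alpha$, then Skolem hulls and condensation in $L_\alpha$ would give unboundedly many $y<\nu$ with $L_y\prec L_\nu$. So $\nu<\alpha$ would have {\bf (P0)} and {\bf (P1)}. Hence $\kappa$ is the greatest cardinal, and $\rho\leq\kappa$ by Proposition \ref{prp:hull}. All functions definable over $L_\alpha$ are in $L$, where $\kappa$ is an uncountable regular cardinal. This gives $\rho=\kappa$ and {\bf (b2)}.
\end{proof}

The assertion that no r.e.\ set has a major subset is a first-order sentence about $L_\alpha$. It is true in $L_{\alpha_0}$, and so in the transitive collapse $L_{\bar\alpha}$ of a countable elementary substructure of $L_{\alpha_0}$. By Theorem \ref{th:main}.\ref{th:none} the countable admissible ordinal $\bar\alpha$ is barren. This proves Theorem \ref{th:main}.\ref{th:example}.

\section{A set without major subsets}\label{sect:counter}

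The remaining half of Theorem \ref{th:main}.\ref{th:all} is the following.

\begin{lemma}\label{lem:counter}
If $\lambda<\rho$, then some nonrecursive r.e.\ set has no major subset.
\end{lemma}

Assume $\lambda<\rho$ for the rest of the paper. In particular $\lambda<\alpha$ and $\alpha^*>\omega$.

We shall define uniformly recursive sets $T_j$ of stages for $j<\lambda$, each with a last element $t_j$. The required set will be the complement of $\{\la j,t_j\ra:j<\lambda\}$. The point is that for large $j$ a major subset has finished enumerating the pairs $\la j,x\ra$ with $x\in T_j\cap t_j$ by the stage $t_j$ itself.

\subsection{Closing stages}

\begin{proposition}\label{prp:data}
There are a recursive function $X(j,t)$ and uniformly recursive sets $Z_j\subset\alpha$ for $j<\lambda$ with the following properties.
\begin{enumerate}
\item\label{prp:data1}
$0,1\in Z_j$, and $Z_j$ has a largest element $\ell_j$.
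\item\label{prp:data2}
$X(j,t)\subset X(j,t')$ for $\ell_j\leq t\leq t'$, and $X_j=\bigcup_{t\geq\ell_j}X(j,t)$ is $\alpha^*$-finite. Each $b<\alpha$ is in $X_j$ for all sufficiently large $j$.
\item\label{prp:data3}
If $X'\subset X_j$ and $(S_b)_{b\in X'}$ is an $\alpha$-finite family of $\alpha^*$-finite subsets of $\ell_j$, then $\bigcup_{b\in X'}S_b$ is $\alpha^*$-finite.
\end{enumerate}
\end{proposition}
\begin{proof}
When $\alpha^*<\alpha$, let $f:\alpha\to\alpha^*$ be a recursive injection, $\theta$ the cofinality of $\alpha^*$ in $L_\alpha$, and $(\kappa_\nu)_{\nu<\theta}$ an $\alpha$-finite increasing sequence cofinal in $\alpha^*$. Each set $f^{-1}[\kappa_\nu]$ is $\alpha^*$-finite by {\bf (F2)}. The map $\nu\mapsto\sup f^{-1}[\kappa_\nu]$ is $\Sigma_2$ and cofinal in $\alpha$, so $\lambda\leq\theta$.

\noindent{\bf Case 1}. $\alpha^*<\alpha$ and $\theta=\lambda$.

Put $Z_j=\{0,1\}$ and $X(j,t)=\{b<t:f(b)<\kappa_j\}$. The third property is trivial since $\ell_j=1$.

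\noindent{\bf Case 2}. Otherwise.

If $\alpha^*=\alpha$, take the block system $X_j=c(j)$, for which the third property is trivial.

Suppose $\alpha^*<\alpha$ and $\lambda<\theta$. Let $g(j)$ be the least $\nu$ such that $f(t)<\kappa_\nu$ for some $t\geq c(j)$. Then $g:\lambda\to\theta$ is $\Sigma_2$ and tends to $\theta$. It is not $\alpha$-finite, because $\theta$ is regular in $L_\alpha$. So $\rho\leq\theta$ by {\bf (F2)}. Proposition \ref{prp:blocks}.\ref{prp:blocks1} when $\rho=\theta$, and Proposition \ref{prp:blocks}.\ref{prp:blocks2} when $\rho<\theta$, give a block system with $|X_j|<\theta$. The order types of fewer than $\theta$ sets $S_b$ in an $\alpha$-finite family as above are bounded below $\alpha^*$. This yields the third property.

In either situation let $X(j,t)$ approximate $X_j$ as in {\bf (F1)}. Let $Z_j$ consist of $0$, $1$ and all $t$ such that $X(j,\cdot)$ is not constant on any interval $[t',t]$ with $t'<t$.
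\end{proof}

Write $W^j_b=\{x:\la j,x\ra\in W_b\}$ and $W^j_{b,t}=\{x:\la j,x\ra\in W_{b,t}\}$.

\begin{definition}\label{df:T}{\rm
Membership of $t$ in $T_j$ is defined by recursion on $t$. An index $b$ is \emph{active} at $u$ if $b\in X(j,u)$ and the set $(T_j\cap\ell)\setminus W^j_{b,u}$ has order type less than $\alpha^*$, where $\ell=\sup(Z_j\cap(u+1))$. Put $t\in T_j$ iff one of the following holds.
\begin{enumerate}
\item $t\in Z_j$.
\item $t$ is a limit ordinal and $T_j\cap t$ is unbounded in $t$.
\item\label{df:T3} $t=u+1$ and, with $y=\max(T_j\cap t)$, there are an index $b$ active at $u$ and an $x\in T_j\cap y$ such that $x\in W^j_{b,u}\setminus W^j_{b,y}$.
\end{enumerate}}
\end{definition}

The sets $T_j$ are closed and uniformly recursive. An index active at some $u\geq\ell_j$ remains active at all later stages.

\begin{proposition}\label{prp:close}
\begin{enumerate}
\item\label{prp:close1}
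$T_j$ has a largest element $t_j$.
\item\label{prp:close2}
If $b\in X_j$ and $(T_j\cap t_j)\setminus W^j_b$ is $\alpha^*$-finite, then $T_j\cap t_j\cap W^j_b\subset W^j_{b,t_j}$.
\item\label{prp:close3}
The function $j\mapsto t_j$ has a $\Pi_1$-graph and tends to $\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{prp:close}.\ref{prp:close1}.
Let $X'$ be the set of the indices active at some stage $\geq\ell_j$. It is an r.e.\ subset of $X_j$, and hence $\alpha$-finite. For $b\in X'$ let $a_b$ be the first such stage, and $S_b=(T_j\cap\ell_j)\setminus W^j_{b,a_b}$. The family $(S_b)_{b\in X'}$ is $\alpha$-finite, and its union $S$ is $\alpha^*$-finite by Proposition \ref{prp:data}.\ref{prp:data3}.

Suppose that $T_j$ is unbounded. We assign a finite sequence $\pi(y)$ to each $y\in T_j$ with $y\geq\ell_j$, by recursion on $y$. The next element of $T_j$ after $y$ has the form $u+1$, and is in $T_j$ by Definition \ref{df:T}.\ref{df:T3}. Let $(b,x)$ be the least pair witnessing this. Then $b\in X'$, $a_b\leq u$ and $x<y$. Put
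\[
\pi(y)=\left\{\begin{array}{ll}
(0,b)&\mbox{if }y<a_b,\\
(1,x,b)&\mbox{if }a_b\leq y\mbox{ and }x<\ell_j,\\
\pi(x){}^\frown(b)&\mbox{if }a_b\leq y\mbox{ and }x\geq\ell_j.
\end{array}\right.
\]
In the second case $x\in S_b$. So all entries of $\pi(y)$ are in $\{0,1\}\cup X_j\cup S$.

The first entry and the length of $\pi(y)$ tell which case applies. In the first case $y=\max(T_j\cap a_b)$. In the other two cases $y$ is the largest element of $T_j$ with $x\notin W^j_{b,y}$. It follows by induction on the length that $\pi(y)$ determines $y$.

Thus $\pi$ is a recursive injection of an unbounded recursive set into the set of finite sequences from an $\alpha^*$-finite set. As $\alpha^*>\omega$, we obtain a recursive injection of $\alpha$ into an ordinal less than $\alpha^*$. This is impossible. Hence the closed set $T_j$ is bounded, and has a largest element.

\ref{prp:close}.\ref{prp:close2}.
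The set $(T_j\cap\ell_j)\setminus W^j_b$ is $\alpha^*$-finite. So $T_j\cap\ell_j\cap W^j_b$ is $\alpha$-finite, and is included in $W^j_{b,u}$ for all large $u$. Hence $b$ is active at all large $u$. If some $x\in T_j\cap t_j$ were in $W^j_b\setminus W^j_{b,t_j}$, then Definition \ref{df:T}.\ref{df:T3} would put an element above $t_j$ in $T_j$.

\ref{prp:close}.\ref{prp:close3}.
The relation $t=\max T_j$ is $\Pi_1$. Given $\gamma$, take a total $b$ with $W_{b,\gamma}=\emptyset$. Since $0\in T_j\cap t_j$, Proposition \ref{prp:close}.\ref{prp:close2} gives $0\in W^j_{b,t_j}$ whenever $b\in X_j$. Then $t_j>\gamma$.
\end{proof}

\subsection{Parities}

We prove Lemma \ref{lem:counter}. Let
\[
A=\alpha\setminus\{\la j,t_j\ra:j<\lambda\}.
\]
By Proposition \ref{prp:close}.\ref{prp:close3}, $A$ is r.e. It is not recursive, for otherwise $j\mapsto t_j$ would be a recursive function on $\lambda<\alpha$ with unbounded range.

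Suppose that $B=W_b$ is a major subset of $A$. Put $U_j=(T_j\cap t_j)\setminus W^j_b$. Since $\{\la j,x\ra:x\in T_j\cap t_j\}$ is an $\alpha$-finite subset of $A$, the set $U_j$ is $\alpha^*$-finite. Choose $j_0<\lambda$ such that $b\in X_j$ for $j\geq j_0$. Proposition \ref{prp:close}.\ref{prp:close2} yields
\begin{equation}\label{eq:settled}
U_j=(T_j\cap t_j)\setminus W^j_{b,t_j}\qquad(j\geq j_0).
\end{equation}

For $j,k<\lambda$ and $x\in T_j$ define $r(j,k,x)\in\{0,1\}$ by recursion on $x$. Look for the least $m$ such that
\[
m\in(T_j\cap x)\setminus W^j_{b,x}\quad\mbox{and}\quad m\geq\max(T_k\cap(x+1)).
\]
If it exists, let $r(j,k,x)=1-r(j,k,m)$. Otherwise let $r(j,k,x)=0$. The function $r$ is recursive. The function $q(j,k)=r(j,k,t_j)$ on $\lambda\times\lambda$ is $\Sigma_2$, and hence $\alpha$-finite since $\lambda<\rho$. Therefore
\[
R=\alpha\setminus\{\la j,x\ra:j<\lambda,\ x\in T_j,\ \forall k<\lambda\,(r(j,k,x)=q(j,k))\}
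\]
is a recursive subset of $A$. So $R\setminus B$ is $\alpha^*$-finite, and $R\setminus B\subset t_k$ for some $k<\lambda$.

We claim that $U_j\subset t_k$ for all $j\geq j_0$. If not, let $m=\min(U_j\setminus t_k)$. Then $t_k\leq m<t_j$, so $\max(T_k\cap(t_j+1))=t_k$. By (\ref{eq:settled}), $m$ is the ordinal used in the definition of $r(j,k,t_j)$. Hence $r(j,k,m)\neq q(j,k)$, and $\la j,m\ra\in R\setminus B$. But $\la j,m\ra\geq m\geq t_k$, which contradicts the choice of $k$.

By {\bf (F3)} the ordinals $t_j$ for $j<j_0$ are bounded in $\alpha$. Each element of $A\setminus B$ is in $R\setminus B$ or has the form $\la j,x\ra$ with $x\in U_j$. Consequently $A\setminus B\subset\gamma$ for some $\gamma<\alpha$.

The set $J=\{j<\lambda:\la j,t_j\ra<\gamma\}$ is $\alpha$-finite by {\bf (F2)}, and $t_j=\max(T_j\cap\gamma)$ for $j\in J$. So $A\cap\gamma$ is an $\alpha$-finite subset of $A$. Since $B$ is major, $A\setminus B=(A\cap\gamma)\setminus B$ is $\alpha^*$-finite, contrary to Definition \ref{df:major}.

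Lemma \ref{lem:counter} is proved. With Lemma \ref{lem:all} it gives Theorem \ref{th:main}.\ref{th:all}.

\end{document}
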